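\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Exact minimax rates for support inference under unknown noise}
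\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the support of a signal observed through additive noise, when the noise is only known to consist of two independent blocks. Capitao-Miniconi, Gassiat and Leh\'ericy gave upper and lower bounds for the Hausdorff risk, in terms of a tail parameter $\kappa\in(1/2,1]$, which do not match. We determine exact rates for all $\kappa\in(0,1]$. Under a geometric condition on the support, the minimax rate is $(\log\log n)^{1+\kappa}/(\log n)^{\kappa}$, with $\kappa$ replaced by $(1+\kappa)/2$ in the plane, and it is attained adaptively. Every compact set satisfies this condition in almost every orientation. We also show that the qualitative dependence assumption of the earlier work allows arbitrarily slow rates, so that its upper bound cannot hold in the stated generality. For that general setting, we obtain the exact rate as a function of a modulus of dependence.
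\end{abstract}

\section{Introduction}

\subsection{Context and aim}

Suppose that we observe $n$ independent copies of $Y=X+\varepsilon$ and want to recover the support of $X$, which may have low dimension. The law of $\varepsilon$ is unknown and no sample of it is available. It was shown in \cite{GLL22} that the law of $X$ can still be identified, provided that the noise has two independent blocks and that the corresponding blocks of the signal are suitably dependent. Our aim is to find the exact order of the minimax risk for the support in this model.

\subsection{Previous works: known noise}

For manifolds observed with Gaussian noise, \cite{GPVW12} gives logarithmic upper and lower bounds with different exponents. The same is true of \cite{BKY21}, which deals with convex bodies. For compactly supported densities, \cite{Mei07} showed that it is enough to know the characteristic function of the noise near the origin, because that of the signal can be extrapolated by polynomials. Without noise, supports have been recovered from moments in \cite{VBP} by means of the needle polynomials of \cite{KL13}.

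\subsection{Previous works: unknown noise}

The closest work is \cite{CGL23}. The tails of the signal are described there by a parameter $\kappa$, where $\kappa=1$ means bounded and $\kappa=1/2$ means sub-Gaussian. For $\kappa\in(1/2,1]$, Theorems 2 and 3 of that paper state the adaptive upper bound
\begin{equation}\label{eq:old}
(\log\log n)^{1+\kappa+1/A}\,(\log n)^{-\kappa}\qquad(A>0\text{ fixed}),
\end{equation}
over any closed class $\cH$ of characteristic functions satisfying a dependence assumption called (Adep). Its Theorem 4 gives the lower bound $(\log n)^{-\kappa}$ for $\kappa<1$, and $(\log n)^{-1-\delta}$, $\delta>0$, for $\kappa=1$. The authors ask about general settings where heavier tails can be allowed. Such tails are treated in \cite{CGL24} for density estimation from repeated measurements.

An erratum \cite{GLL25} to \cite{GLL22} has been posted. We have not had access to its text, and we claim no priority for noticing a gap in the rate arguments of this line of work. Our proofs use no rate result from these papers.

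\subsection{Contribution and main results}

Set
\[
\ell_n=\frac{\log n}{\log\log n},\qquad
r_n(\kappa)=\frac{\log\log n}{\ell_n^{\kappa}}=\frac{(\log\log n)^{1+\kappa}}{(\log n)^{\kappa}} .
\]
\begin{itemize}
\item For supports having two \emph{poles}, the minimax rate is exactly $r_n(\kappa)$ in dimension $D\geq3$ and $r_n(\frac{1+\kappa}2)$ in dimension $2$. This holds for every $\kappa\in(0,1]$, adaptively, and with no moment assumption on the noise (Theorems~\ref{th:poles} and~\ref{th:lower}). Compact supports have poles in almost every orientation (Theorem~\ref{th:generic}).
\item The bound \eqref{eq:old} is derived in \cite{CGL23} from an estimator of the characteristic function with a polynomial rate. Whenever such an estimator exists, we improve \eqref{eq:old} to $r_n(\kappa)$, for all $\kappa\in(0,1]$, and this is optimal (Theorems~\ref{th:stable} and~\ref{th:lower}).
\item For an arbitrary $\cH$, the bound \eqref{eq:old} is false (Proposition~\ref{pr:counter}). We replace it by matching upper and lower bounds in terms of a modulus of dependence, which every $\cH$ possesses (Theorem~\ref{th:general}).
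\end{itemize}
We borrow the contrast function from \cite{GLL22} and the extrapolation idea from \cite{Mei07}. Theorem~\ref{th:lower} uses the duality between polynomial approximation and moment matching, as in \cite{LNS99,WY19}.

\subsection{Organisation of the paper}

Section~\ref{sec:setting} presents the model and the estimator. Section~\ref{sec:support} contains the results involving $r_n$, and Section~\ref{sec:general} treats general classes. Genericity is the subject of Section~\ref{sec:generic}, and Section~\ref{sec:disc} lists what remains open. The main proofs are in Appendix~\ref{sec:proofs}.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm on $\R^k$ or $\C^k$, $B(x,r)$ for closed balls, and $\|\cdot\|_{2,\nu}$ for the norm of $L^2([-\nu,\nu]^k)$. A law $G$ has support $\cM_G$ and characteristic function $\Phi_G$. Positive constants $c,C$ may change from line to line and depend only on the fixed parameters of the model. Inequalities involving $n$ are asserted for $n\geq n_0$, where $n_0$ depends on the same parameters.

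\section{Setting and estimation procedure}\label{sec:setting}

\subsection{Setting}

Points of $\R^D=\R^{d_1}\times\R^{d_2}$, $d_1,d_2\geq1$, are written $x=(x^{(1)},x^{(2)})$. The signal $X\sim G$ and the noise $\varepsilon\sim\Q$ are independent. For fixed $\nu\in(0,1]$ and $c_\nu\in(0,1)$, let $\cQ$ be the set of product laws $\Q=\Q^{(1)}\otimes\Q^{(2)}$ with $|\Phi_\Q|\geq c_\nu$ on $[-\nu,\nu]^D$. Every product law belongs to such a set.

Since the model is invariant under opposite translations of $X$ and $\varepsilon$, we centre the signal. For $\kappa\in(0,1]$, $\rho=1/\kappa$ and $S\geq1$, let
\[
\cT(\kappa)=\big\{G:\ \E X=0,\ \ \E\|X\|^k\leq(Sk^{1-\kappa})^k\text{ for all integers }k\geq1\big\}.
\]
Up to a change of $S$, this is the tail condition $\Phi_G\in\Upsilon_{\rho,S}$ of \cite{CGL23}, which bounds the Taylor coefficients of $\Phi_G$.

Fix $\cK=B(0,K)$ with $K\geq2$, together with $a,d>0$ and $r_0\in(0,1]$. A law $G$ is \emph{standard} if $G(B(x,r))\geq ar^d$ for all $x\in\cM_G\cap\cK$ and $r\leq r_0$. Let $\cG(\kappa)$ be the set of standard laws in $\cT(\kappa)$, and $\cG_c$ the set of laws in $\cG(1)$ supported in $\cK$.

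The loss is the localised Hausdorff distance
\[
d_\cK(A,A')=1\wedge\max\Big\{\sup_{x\in A\cap\cK}\dist(x,A'),\ \sup_{x\in A'\cap\cK}\dist(x,A)\Big\},
\]
and the minimax risk over a class $\cF$ is
\[
\cR_n(\cF)=\inf_{\widehat\cM}\ \sup_{G\in\cF,\,\Q\in\cQ}\E_{(G*\Q)^{\otimes n}}\,d_\cK(\cM_G,\widehat\cM).
\]

\begin{remark}
The results of \cite{CGL23} are stated for $H_\cK(A,A')=d_H(A\cap\cK,A'\cap\cK)$, where $d_H$ is the Hausdorff distance, but the quantity bounded in the proof of \eqref{eq:old} is $d_\cK$. In general $H_\cK$ cannot be controlled, since an atom on $\partial\cK$ cannot be told apart from an atom just outside. As $d_\cK\leq H_\cK$, all our lower bounds hold for $H_\cK$. Their noises can be taken with arbitrarily small variance, so they also hold for the noise classes of \cite{CGL23}. On subclasses of $\cG_c$, our upper bounds hold for $H_\cK=d_H$.
\end{remark}

\subsection{Identifiability does not give a rate}

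For $G\in\cT(\kappa)$ the function $\Phi_G$ is entire. The dependence assumption of \cite{GLL22,CGL23} reads as follows.
\begin{description}
\item[(Adep)] None of the functions $\Phi_G(z_1,\cdot)$, $z_1\in\C^{d_1}$, and $\Phi_G(\cdot,z_2)$, $z_2\in\C^{d_2}$, vanishes identically.
\end{description}
Call a set $\cH$ of entire functions \emph{admissible} if its elements satisfy (Adep) and it is closed in $L^2$ of a cube centred at $0$. These are the sets for which \eqref{eq:old} is stated.

\begin{proposition}\label{pr:counter}
Let $D=2$, $a\leq1/8$, and let $s_n\in(0,1/2)$ tend to $0$, however slowly. There is an admissible $\cH$ such that $\cR_n(\{G\in\cG_c:\Phi_G\in\cH\})\geq s_n/8$ for large $n$.
\end{proposition}

\begin{proof}
For $n\geq2$, let $G_n$ give mass $(1+e_1e_2/n)/4$ to each point $s_n(e_1,e_2)$, $e_1,e_2\in\{-1,1\}$. Then $G_n\in\cG_c$, and
\[
\Phi_{G_n}(z)=\cos(s_nz_1)\cos(s_nz_2)-n^{-1}\sin(s_nz_1)\sin(s_nz_2).
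\]
This satisfies (Adep), because sine and cosine have no common zero. Hence $\cH=\{1\}\cup\{\Phi_{G_n}:n\geq2\}$ is admissible. The uniform law $\Q_n$ on the same four points is a product, and lies in $\cQ$ for large $n$. The laws $G_n*\delta_0$ and $\delta_0*\Q_n$ are at total variation distance $1/(2n)$. We conclude by the two-point bound of Lemma~\ref{le:lecam}.
\end{proof}

The step of \cite{CGL23} that fails is the lower bound on the contrast in the proof of its Proposition~2. Indeed, the contrast does not see multiplication of $\Phi_G$ by a product $u(t_1)v(t_2)$.

\subsection{Estimation procedure}\label{sec:proc}

Given two laws $G,G'$, we always write $\phi=\Phi_G$, $\psi=\Phi_{G'}$, $\phi_1(z_1)=\phi(z_1,0)$, $\phi_2(z_2)=\phi(0,z_2)$, similarly $\psi_1,\psi_2$, and
\[
\Delta_{G,G'}=\phi\,\psi_1\psi_2-\psi\,\phi_1\phi_2 .
\]
Let $\tilde\phi_n$ be the empirical characteristic function of the observations. We say that $G'$ is \emph{accepted} if
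\[
M_n(G'):=\big\|\psi(t)\tilde\phi_n(t_1,0)\tilde\phi_n(0,t_2)-\tilde\phi_n(t)\psi_1(t_1)\psi_2(t_2)\big\|_{2,1}<n^{-1/4}.
\]
Take models $\cF_1\subset\cF_2\subset\cdots$, and in each a sequence that is dense for weak convergence. Find the first model whose sequence contains an accepted law, and let $\widehat G$ be the first accepted law of that sequence. If there is none, put $\widehat G=\delta_0$. The estimator is $\widehat\cM=\cM_{\widehat G}$.

\begin{lemma}\label{le:stat}
Let $\Q\in\cQ$. With probability at least $1-Cn^{-1/2}$, for every $j$ such that $G\in\cF_j$, we have $\widehat G\in\cF_j$ and $\|\Delta_{G,\widehat G}\|_{2,\nu}\leq n^{-1/5}$.
\end{lemma}

\begin{proof}
Let $e_n=|\tilde\phi_n-\phi\Phi_\Q|$ and $\xi_n=\|e_n(t)+e_n(t_1,0)+e_n(0,t_2)\|_{2,1}$, so that $\E\xi_n^2\leq9\cdot2^D/n$. Characteristic functions are bounded by $1$ and $\Q$ is a product. Hence $|M_n(G')-\|\Phi_\Q\Delta_{G,G'}\|_{2,1}|\leq\xi_n$ for all $G'$. Suppose that $\xi_n<n^{-1/4}$. Then $G$ is accepted, and so is a term of the dense sequence of $\cF_j$, since $M_n$ is weakly continuous. Moreover, every accepted $G'$ satisfies $\|\Delta_{G,G'}\|_{2,\nu}\leq2n^{-1/4}/c_\nu$.
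\end{proof}

The upper bounds thus reduce to a deterministic question: how far apart can two supports be when $\Delta_{G,G'}$ is small?

\section{Estimation of the support}\label{sec:support}

\subsection{Adaptive upper bound for supports with poles}

Fix unit vectors $\theta_1\in\R^{d_1}$, $\theta_2\in\R^{d_2}$ and a constant $L\geq1$. Put $\theta=(\theta_1,\theta_2)$.
\begin{description}
\item[(Pole)] For each $(i,j)\in\{(1,2),(2,1)\}$, there is a point $p\in\cM_G\cap\cK$ such that
\[
1\wedge\|x^{(i)}-p^{(i)}\|^2\leq L\,\theta_j^\top(p^{(j)}-x^{(j)})\qquad\text{for all }x\in\cM_G .
\]
\end{description}
In words, the support has a highest point in the direction $\theta_j$, and is not flat there along the other block. This is a quantitative case of the conditions (H1) and (H2) of \cite{CGL23}. Examples are balls, spheres, strongly convex bodies and their boundaries. Unbounded supports are allowed. Let $\cP(\kappa)$ be the set of $G\in\cG(\kappa)$ satisfying (Pole), and set
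\[
\kappa_D=\kappa\ \text{ if }D\geq3,\qquad\kappa_D=\frac{1+\kappa}2\ \text{ if }D=2 .
\]

\begin{theorem}\label{th:poles}
Let $\kappa_0\in(0,1]$, and build $\widehat\cM$ from the models $\cF_j=\cP(\kappa_0\vee(1-\frac{j-1}n))$. Then, for all $\kappa\in[\kappa_0,1]$,
\[
\sup_{G\in\cP(\kappa),\,\Q\in\cQ}\E\,d_\cK(\cM_G,\widehat\cM)\leq C\,r_n(\kappa_D),
\]
where $C$ does not depend on $\kappa$.
\end{theorem}

See Section~\ref{pf:poles} for the proof. The idea is to reweight the signal by a nonnegative polynomial that isolates a pole. This turns $\Delta_{G,G'}\approx0$ into $G*\pi'\approx G'*\pi$, where $\pi$ and $\pi'$ are probability measures close to Dirac masses. Hadamard's factorisation theorem, which is responsible for the restriction $\kappa>1/2$ in \cite{CGL23}, is not needed.

\subsection{Upper bound from an estimator of the characteristic function}

The assumption of the next theorem is implied by the conclusion of \cite[Proposition 2]{CGL23}.

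\begin{theorem}\label{th:stable}
Let $\kappa_0\in(0,1]$, let $\cF\subset\cG(\kappa_0)$, and let $\cQ'$ be a set of noise laws. Assume that for some $b,\nu'>0$ an estimator $\widehat\Phi_n$ satisfies
\[
\sup_{G\in\cF,\,\Q\in\cQ'}\mathbb P\big(\|\widehat\Phi_n-\Phi_G\|_{2,\nu'}\geq n^{-b}\big)\leq n^{-b}.
\]
Then a single estimator has maximum risk at most $Cr_n(\kappa)$ over $(\cF\cap\cG(\kappa))\times\cQ'$, for every $\kappa\in[\kappa_0,1]$.

The assumption holds for $\cF=\cG(\kappa_0)$ when the noise is known. It also holds for repeated measurements, that is, for $\cQ'=\cQ$ and $\cF=\{G\in\cG(\kappa_0):X^{(1)}=X^{(2)}\text{ a.s.}\}$.
\end{theorem}

This is proved in Section~\ref{pf:stable}.

\subsection{Lower bound}

We say that the classes are \emph{rich} if $d\geq1$, $S\geq S_0$ and $a\leq a_0$, where $S_0$ and $a_0$ are positive constants depending only on $D$, $K$ and $\kappa$.

\begin{theorem}\label{th:lower}
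Let $\kappa\in(0,1]$ and assume that the classes are rich. There is a noise law $\Q_0\in\cQ$ such that, even when $\Q=\Q_0$ is known, every estimator has maximum risk
\begin{itemize}
\item[(i)] at least $c\,r_n(\kappa_D)$ over $\cP(\kappa)$;
\item[(ii)] at least $c\,r_n(\kappa)$ over the laws of $\cG(\kappa)$ carried by the line $\R\theta$.
\end{itemize}
For $\kappa=1$, both bounds hold with the laws restricted to $\cG_c$.
\end{theorem}

The construction is given in Section~\ref{pf:lower}. Together, Theorems~\ref{th:poles} and~\ref{th:lower} give
\[
\cR_n(\cP(\kappa))\asymp r_n(\kappa_D)\qquad\text{for all }D\geq2\text{ and }\kappa\in(0,1].
\]
For bounded signals the rate is $(\log\log n)^2/\log n$. Part (ii) shows that Theorem~\ref{th:stable} is sharp, both for the known noise $\Q_0$ and, taking $\theta_1=\theta_2$, for repeated measurements.

\section{Exact rates under (Adep) alone}\label{sec:general}

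In this section $\kappa\in(1/2,1]$. A \emph{modulus} is a continuous function $\Lambda:[1,\infty)\to[1,\infty)$ such that $\Lambda(R)/R^\gamma$ is nondecreasing for some $\gamma>\rho$. Let $\mathbb B_j$ be the ball of radius $1/(2S)$ centred at $0$ in $\R^{d_j}$, with normalised Lebesgue measure. We write $G\in\cD(\Lambda)$ if, for all $R\geq1$ and all complex $z_1,z_2$ of norm at most $R$,
\[
\|\Phi_G(z_1,\cdot)\|_{L^2(\mathbb B_2)}\geq e^{-\Lambda(R)}\quad\text{and}\quad\|\Phi_G(\cdot,z_2)\|_{L^2(\mathbb B_1)}\geq e^{-\Lambda(R)}.
\]
This resembles H\"ormander's condition for generators of rings of entire functions \cite{Hor67}.

These classes exhaust the framework of \cite{CGL23}. The set $\cT(\kappa)$ is weakly compact, and weak convergence in it implies locally uniform convergence of $\Phi_G$ on $\C^D$. Hence $\{\Phi_G:G\in\cT(\kappa)\cap\cD(\Lambda)\}$ is admissible. Conversely, let $\cH$ be admissible. The two norms above are continuous and positive on the compact set of triples $(G,z_1,z_2)$ with $G\in\cT(\kappa)$, $\Phi_G\in\cH$ and $\|z_j\|\leq R$. So all these laws $G$ belong to $\cD(\Lambda)$ for one modulus $\Lambda$.

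\begin{theorem}\label{th:general}
Let $\Lambda$ be a modulus and define $R_n$ by $\Lambda(R_n)=\log n$. Then
\[
\cR_n\big(\cG(\kappa)\cap\cD(\Lambda)\big)\leq C\,\frac{\sqrt{\log R_n}}{R_n^{\,1-\rho/2}},
\qquad\text{and, for }\kappa=1,\qquad
\cR_n\big(\cG_c\cap\cD(\Lambda)\big)\leq C\,\frac{\log R_n}{R_n}.
\]
If the classes are rich and $\Lambda(1)\geq\Lambda_0(D,K,S,\kappa)$, both inequalities can be reversed, with $c$ in place of $C$.
\end{theorem}

The two halves are proved in Sections~\ref{pf:genup} and~\ref{pf:genlow}.

\begin{remark}
For $\Lambda(R)=\Lambda_0R^\gamma$, the second rate is $\log\log n/(\log n)^{1/\gamma}$. The first is $\sqrt{\log\log n}/(\log n)^{(1-\rho/2)/\gamma}$, and its exponent tends to $\kappa-1/2$, rather than $\kappa$, as $\gamma\downarrow\rho$. The reason is that a small, nearly Gaussian component can be passed from the noise to the signal without being detected. The exponent vanishes at the threshold $\kappa=1/2$ of \cite{GLL22}.
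\end{remark}

\section{Genericity of (Pole)}\label{sec:generic}

\begin{theorem}\label{th:generic}
There is an estimator $\widehat\cM$, with no tuning parameter, that has the following property. Let $X$ be centred, with compact support $\cM$, and suppose that its law is standard on all of $\cM$ for some $a,d,r_0$. For Haar-almost every rotation $O$ and every product noise law, if the signal is $OX$ then
\[
\E\big[1\wedge d_H(O\cM,\widehat\cM)\big]=O\big((\log\log n)^2/\log n\big).
\]
\end{theorem}

\begin{proof}
The function $H(e)=\max_{x\in\cM}e^\top x$ is convex, Lipschitz and positively homogeneous. By Alexandrov's theorem it has a second-order expansion at almost every unit vector $e$. At such an $e$, the point $p=\nabla H(e)$ belongs to $\cM$ and $H(e)=e^\top p$. Also $H(e+v)\leq(e+v)^\top p+C_e\|v\|^2$ for all $v$: the expansion gives this for small $v$, and the Lipschitz bound for the others. Given $x\in\cM$, take $v=(x-p)/(2C_e)$ and use $(e+v)^\top x\leq H(e+v)$. This yields
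\[
\|x-p\|^2\leq4C_e\,e^\top(p-x).
\]
The vectors $O^\top(\theta_1,0)$ and $O^\top(0,\theta_2)$ are uniform on the sphere. So for almost every $O$, the set $O\cM$ satisfies (Pole) for some $K$ and $L$.

Let $\cF_j$ be the class $\cP(1)\cap\cG_c$ with $K=S=L=d=j+1$ and $a=r_0=1/(j+1)$. These models are nested, and one of them contains the law of $OX$. Apply Lemma~\ref{le:stat} and the deterministic bound \eqref{eq:det} below.
\end{proof}

\section{Discussion and further work}\label{sec:disc}

Our rates are sharp up to constants, which we have not identified. As in \cite{CGL23}, the lower bounds require $d\geq1$. Theorem~\ref{th:general} applies to every admissible class, but it is sharp over $\cD(\Lambda)$ and not over each subclass, and it does not describe moduli as small as $R^\rho$. We have not studied the Wasserstein risk, nor supports with positive reach, for which faster rates may hold. Finally, our estimator is a theoretical construction and we do not propose an algorithm.

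\appendix
\section{Proofs}\label{sec:proofs}

In the upper bounds, all constants are uniform in $\kappa\in[\kappa_0,1]$.

\subsection{Preliminary lemmas}

An entire function has \emph{controlled growth} if $|F(z)|\leq C\exp(C\|z\|^\rho)$. For $G\in\cT(\kappa)$ and $u\geq0$,
\[
\E e^{u\|X\|}\leq1+\sum_{k\geq1}(eSu)^kk^{-\kappa k}\leq Ce^{Cu^\rho}.
\]
Thus $\Phi_G$ and $\Delta_{G,G'}$ have controlled growth. We also have $|\Phi_G(t)|\geq1/2$ for real $t$ with $\|t\|\leq1/(2S)$.

\begin{lemma}\label{le:extra}
Let $F$ have controlled growth on $\C^k$, and assume that $\|F\|_{2,\nu}\leq n^{-b}$ for some constants $\nu,b>0$. Then:
\begin{itemize}
\item[(i)] $|F(z)|\leq e^{-c\ell_n}$ for $\|z\|\leq c\ell_n^\kappa$;
\item[(ii)] for fixed $\gamma>\rho$, $|F(z)|\leq n^{-c}$ for $\|z\|\leq(\log n)^{1/\gamma}$. In particular, such a bound holds on any fixed ball.
\end{itemize}
\end{lemma}

\begin{proof}
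We may assume that $b\leq1$ and $\nu\leq k^{-1/2}$. Let $m=\lfloor b\ell_n\rfloor$, so that $m^m\leq n^b$, and let $P$ be the Taylor polynomial of $F$ of degree $m-1$. Cauchy's estimates on circles of radius $m^\kappa$, in complex lines through $0$, give
\[
|F(z)-P(z)|\leq(C\|z\|/m^\kappa)^m\qquad\text{for }\|z\|\leq m^\kappa/2 .
\]
Hence $\|P\|_{2,\nu}\leq(C/m^\kappa)^m$. Expanding $P$ in products of Legendre polynomials gives $\sup_{\|z\|\leq R}|P|\leq(CR)^m\|P\|_{2,\nu}$ for $R\geq1$. Therefore
\[
\sup_{\|z\|\leq R}|F|\leq(CR/m^\kappa)^m\qquad\text{for }1\leq R\leq m^\kappa/2 .
\]
Take $R=m^\kappa/(eC)$ for (i). For (ii), note that $CR/m^\kappa\leq(\log n)^{-(\kappa-1/\gamma)/2}$ when $R=(\log n)^{1/\gamma}$.
\end{proof}

\begin{lemma}\label{le:balls}
For each $N\geq1$ there is a constant $C_N$, depending only on $N$ and $D$, with the following property. Let $R\geq C_N$ and $h\geq C_N(\log R)/R$. Let $w$ be holomorphic on $\{\max_j|z_j|<2R\}$, with $|w(z)|\leq h^2\|z\|^2/(4\log R)$. If two probability measures satisfy $|\Phi_\mu-e^w\Phi_{\mu'}|\leq R^{-N}$ on $[-R,R]^D$, then for all $x\in\R^D$,
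\[
\mu(B(x,h))\leq C_NR^{1/2}\big\{\mu'(B(x,C_Nh))+R^{-N}\big\}.
\]
If moreover $\mu$ is standard, $N=d+1$, $h\leq r_0$ and $R\geq C$, then every point of $\cM_\mu\cap\cK$ lies within $C_Nh$ of $\cM_{\mu'}$.
\end{lemma}

\begin{proof}
Put $s=h/\sqrt{\log R}$, so that $sR\geq C_N\sqrt{\log R}$, and let $g(z)=(s^2/2\pi)^{D/2}e^{-s^2z^\top z/2}$. We have
\[
R^{-1/2}\mu(B(x,h))\leq\int e^{-\|x-y\|^2/(2s^2)}\mu(dy)=\int e^{-it^\top x}g(t)\Phi_\mu(t)\,dt .
\]
The last integral differs by at most $R^{-N}+2De^{-s^2R^2/2}\leq2R^{-N}$ from $\int k(x-y)\mu'(dy)$, where
\[
k(v)=\int_{[-R,R]^D}e^{-it^\top v}g(t)e^{w(t)}dt .
\]
At $z=t+iy$ we have $|ge^w|\leq(s^2/2\pi)^{D/2}\exp(-s^2\|t\|^2/4+3s^2\|y\|^2/4)$. In particular $|k|\leq2^{D/2}$.

Suppose that $\|v\|>C_Nh$, and choose $j$ with $|v_j|\geq C_Nh/\sqrt D$. Shift the segment of integration in $t_j$ by $-iy_0\operatorname{sign}(v_j)$, where $y_0=\sqrt{\log R}/s\leq R$. The shifted segment contributes at most $2^{D/2}R^{3/4-C_N/\sqrt D}$. Each of the two vertical sides contributes at most $2^{D/2}\sqrt{\log R}\,R^{3/4-C_N^2/4}$. Hence $|k(v)|\leq R^{-N}$ if $C_N$ is large, which proves the inequality.

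For the last assertion, note that $\mu(B(x,h))\geq aR^{-d}>C_NR^{1/2-N}$ for $x\in\cM_\mu\cap\cK$.
\end{proof}

Let $\mathsf T_m$ be the Chebyshev polynomial of degree $m$. For $0<\tau\leq T$, define the needle polynomial
\[
\mathsf N_{m,\tau,T}(v)=\frac{\mathsf T_m(1+2(\tau-v)/T)}{\mathsf T_m(1+2\tau/T)},\qquad\text{so that }\mathsf N_{m,\tau,T}(0)=1 .
\]
We have $\mathsf T_m(1+2y)\geq\frac12(1+2\sqrt y)^m\geq\frac12e^{m\sqrt y}$ for $y\in[0,1]$, and $|\mathsf T_m(x)|\leq1\vee|2x|^m$ for real $x$. It follows that
\begin{equation}\label{eq:needle}
|\mathsf N_{m,\tau,T}(v)|\leq
\begin{cases}
1,&0\leq v\leq T,\\
2e^{-m\sqrt{\tau/T}},&\tau\leq v\leq T,\\
(4v/T)^m,&v\geq T.
\end{cases}
\end{equation}
If $\tau\leq1\leq T$, then also $|\mathsf N_{m,\tau,T}|\leq11^m$ on the complex unit disc.

\begin{lemma}\label{le:lecam}
Assume that $G_0*\Q_0$ and $G_1*\Q_1$ are within $1/(2n)$ in total variation. Assume also that some $x_0\in\cM_{G_1}$ with $\|x_0\|\leq1$ satisfies $\dist(x_0,\cM_{G_0})\geq r$, where $r\leq1$. Then every estimator has risk at least $r/8$ under one of the two pairs.
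\end{lemma}

\begin{proof}
If $d_\cK(\cM_{G_1},A)<r/2$, then $A$ has a point within $r/2$ of $x_0$. This point lies in $\cK$, so $d_\cK(\cM_{G_0},A)\geq r/2$. The laws of the two samples are within $1/2$ in total variation. Under one of them, the loss is therefore at least $r/2$ with probability at least $1/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:poles}}\label{pf:poles}

We prove the following deterministic statement:
\begin{equation}\label{eq:det}
G,G'\in\cP(\kappa),\quad\|\Delta_{G,G'}\|_{2,\nu}\leq n^{-1/5}\quad\Longrightarrow\quad d_\cK(\cM_G,\cM_{G'})\leq Cr_n(\kappa_D).
\end{equation}
The theorem then follows from Lemma~\ref{le:stat}, because the loss is at most $1$ and decreasing $\kappa$ by $1/n$ at most doubles $r_n(\kappa_D)$.

Write $\Delta=\Delta_{G,G'}$, $\bar\kappa=(1+\kappa)/2$, $N=d+1$ and $h_0=Ar_n(\bar\kappa)$, where $A\geq1$ is a constant chosen below. By Lemma~\ref{le:extra}, $|\Delta|\leq n^{-c_1}$ on the complex ball of radius $2$, for some constant $c_1\in(0,1)$.

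\paragraph*{Step 1: isolating a pole.}
Let $p,p'$ be poles of $G,G'$ for $(i,j)=(1,2)$. Take independent $X\sim G$ and $X'\sim G'$, and set
\[
V=\theta_2^\top(p^{(2)}-X^{(2)})+\theta_2^\top(p'^{(2)}-X'^{(2)}).
\]
Both terms are nonnegative, and $\E V^k\leq(S'k^{1-\kappa})^k$ with $S'=2S+2K$. Let
\[
m=\lfloor c_1\ell_n/8\rfloor,\qquad T=8S'(4m)^{1-\kappa},\qquad\tau=h_0^2/L,\qquad P=\mathsf N_{m,\tau,T}^2 .
\]
Markov's inequality for polynomials gives $|P'|\leq8m^2$ on $[0,T]$. Hence $P\geq1/2$ on $[0,1/(16m^2)]$. Standardness at $p$ and $p'$ then gives
\[
Z_1:=\E P(V)\geq\tfrac12a^2(32m^2)^{-2d}\geq c\,\ell_n^{-4d}.
\]
We have $m\sqrt{\tau/T}\geq cm^{\bar\kappa}h_0\geq cA\log\ell_n$, with $c$ independent of $A$. So, by \eqref{eq:needle},
\[
\E[P(V)^2\mathbf 1_{V>\tau}]\leq16e^{-4m\sqrt{\tau/T}}+\E(4V/T)^{4m}\leq16\,\ell_n^{-cA}+2^{-4m}.
\]
In particular $\E P(V)^2\leq2$.

Let $\eta_1$ and $\eta_1'$ be the laws of $X^{(1)}$ and $X'^{(1)}$ under the probability with density $P(V)/Z_1$. On the event $\{V\leq\tau\}$, (Pole) gives $\|X^{(1)}-p^{(1)}\|\leq h_0$. By the Cauchy--Schwarz inequality, we can thus fix $A$ so large that
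\begin{equation}\label{eq:conc}
\int_{\|y-p^{(1)}\|>h_0}(1+\|y-p^{(1)}\|)\,\eta_1(dy)\leq\ell_n^{-N},
\end{equation}
and likewise for $\eta_1'$ and $p'$. Cauchy--Schwarz also shows that $Z_1\Phi_{\eta_1}$ and $Z_1\Phi_{\eta_1'}$ have controlled growth, and that the $k$-th absolute moments of $\eta_1$ and $\eta_1'$ are at most $\ell_n^C(Ck^{1-\kappa})^k$.

For real $t_1$ with $\|t_1\|\leq1$ and complex $s$,
\[
e^{is\theta_2^\top(p^{(2)}+p'^{(2)})}\Delta(t_1,-s\theta_2)=\psi_1(t_1)\,\E e^{it_1^\top X^{(1)}+isV}-\phi_1(t_1)\,\E e^{it_1^\top X'^{(1)}+isV}.
\]
Apply $P(-i\partial_s)$ at $s=0$. The right side becomes $Z_1(\psi_1\Phi_{\eta_1}-\phi_1\Phi_{\eta_1'})(t_1)$. By Cauchy's estimates, the left side is at most $(2m+1)121^m(2m)!\,e^{2K}n^{-c_1}\leq n^{-c_1/2}$. Therefore
\begin{equation}\label{eq:ratio}
|\psi_1\Phi_{\eta_1}-\phi_1\Phi_{\eta_1'}|(t_1)\leq n^{-c}\qquad\text{for }\|t_1\|\leq1 .
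\end{equation}

\paragraph*{Step 2: an approximate convolution identity.}
Exchanging the blocks gives measures $\eta_2,\eta_2'$ on $\R^{d_2}$ and a normalising constant $Z_2$ with the same properties. Set
\[
\pi=\eta_1\otimes\eta_2,\qquad\pi'=\eta_1'\otimes\eta_2',\qquad\mu=G*\pi',\qquad\mu'=G'*\pi .
\]
By \eqref{eq:ratio} and its analogue, $\phi_1\phi_2(\Phi_\mu-\Phi_{\mu'})=\Delta\Phi_\pi+O(n^{-c})$ on the real unit ball. Since $|\phi_1\phi_2|\geq1/4$ near the origin, Lemma~\ref{le:extra} applies to $Z_1Z_2(\Phi_\mu-\Phi_{\mu'})$. As $Z_1Z_2\geq\ell_n^{-C}$, we obtain
\begin{equation}\label{eq:close}
|\Phi_\mu-\Phi_{\mu'}|\leq
\begin{cases}
e^{-c\ell_n}&\text{for }\|z\|\leq c\ell_n^\kappa,\\
n^{-c}&\text{for }\max_j|z_j|\leq1 .
\end{cases}
\end{equation}
By \eqref{eq:conc}, there is a point $q\in B(0,2K)$ such that $\pi(B(q,2h_0))\geq1-2\ell_n^{-N}$ and the mean of $\pi$ is within $4h_0$ of $q$. There is a similar point $q'$ for $\pi'$. Since $G$ and $G'$ are centred, \eqref{eq:close} shows that the means of $\pi$ and $\pi'$ differ by $O(n^{-c})$. Hence $\|q-q'\|\leq9h_0$.

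\paragraph*{Step 3: comparing small balls.}
We claim that there are constants $C,C_2$ such that $h=Cr_n(\kappa_D)$ satisfies $h\geq3h_0$ and
\begin{equation}\label{eq:mass}
\mu(B(x,h))\leq C_2\,\ell_n^{1/2}\big\{\mu'(B(x,C_2h))+\ell_n^{-N}\big\}\qquad\text{for }\|x\|\leq3K .
\end{equation}
For $D\geq3$, this follows from \eqref{eq:close} and Lemma~\ref{le:balls}, with $w=0$, $R=c\ell_n^\kappa$, and $N/\kappa_0$ in place of $N$.

Let now $D=2$. After reflections we may assume that $\theta_1=\theta_2=1$. By (Pole), $\mu$ and $\mu'$ are carried by $(-\infty,2K]^2$. Let $\tilde\mu$ be the law of $(\pm\sqrt{4K-U_1},\pm\sqrt{4K-U_2})$, where $U\sim\mu$ and the signs are independent and uniform. Define $\tilde\mu'$ in the same way.

The absolute moments of order $2k$ of $\tilde\mu$ and $\tilde\mu'$ are at most $\ell_n^C(Ck^{1-\bar\kappa})^{2k}$. Their mixed moments of order less than $2k$ are either zero or integrals of polynomials $(4K-u_1)^{i}(4K-u_2)^{j}$, $i+j<k$, against $\mu$ and $\mu'$. By \eqref{eq:close} and Cauchy's estimates, they differ by at most $C^kk!\,n^{-c}$. Taylor's formula gives, for $R\geq1$ and $t\in[-R,R]^2$,
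\[
|\Phi_{\tilde\mu}(t)-\Phi_{\tilde\mu'}(t)|\leq(CR)^{2k}k!\,n^{-c}+\ell_n^C\big(CR/k^{\bar\kappa}\big)^{2k}.
\]
Take $k=\lfloor b\ell_n\rfloor$ with $b$ small, and then $R=b'\ell_n^{\bar\kappa}$ with $b'$ small. The right side is at most $e^{-c\ell_n}$. So Lemma~\ref{le:balls} applies to $\tilde\mu,\tilde\mu'$, with $w=0$, $h=Cr_n(\bar\kappa)$, and $2N$ in place of $N$.

The map $u\mapsto(\sqrt{4K-u_j})_j$ is $1$-Lipschitz on $(-\infty,3K]^2$, and its inverse is Lipschitz on bounded sets. If $y$ is the image of $x$, we thus have $\mu(B(x,h))\leq4\tilde\mu(B(y,h))$ and $\tilde\mu'(B(y,C_{2N}h))\leq\mu'(B(x,Ch))$. This proves \eqref{eq:mass}.

\paragraph*{Step 4: conclusion.}
Let $x\in\cM_G\cap\cK$. Then
\[
\mu(B(x+q',h))\geq G(B(x,h_0))\,\pi'(B(q',2h_0))\geq\tfrac a2\,\ell_n^{-d}.
\]
Suppose that $\dist(x,\cM_{G'})>C_2h+11h_0$. Then $\mu'(B(x+q',C_2h))\leq1-\pi(B(q,2h_0))\leq2\ell_n^{-N}$. As $N=d+1$, this contradicts \eqref{eq:mass}. Exchanging $G$ and $G'$ completes the proof of \eqref{eq:det}.\qed

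\subsection{Proof of Theorem~\ref{th:stable}}\label{pf:stable}

Use the procedure of Section~\ref{sec:proc} with the models $\cF\cap\cG(\kappa_0\vee(1-\frac{j-1}n))$, now accepting $G'$ when $\|\Phi_{G'}-\widehat\Phi_n\|_{2,\nu'}<n^{-b}$. With probability at least $1-n^{-b}$, the law $\widehat G$ lies in every model containing $G$, and $\|\Phi_{\widehat G}-\Phi_G\|_{2,\nu'}\leq2n^{-b}$. Apply Lemma~\ref{le:extra}(i). Then apply Lemma~\ref{le:balls} in both directions, with $w=0$, $R=c\ell_n^\kappa$ and $h=Cr_n(\kappa)$. This gives the bound.

If the noise is known, take $\widehat\Phi_n=\tilde\phi_n/\Phi_\Q$ on a cube where $\Phi_\Q$ does not vanish, and use Markov's inequality.

For repeated measurements, take $\widehat\Phi_n=\Phi_{G'}$, where $G'$ is the estimator of Section~\ref{sec:proc} for the single model $\cF$. We argue as in Kotlarski's identity \cite{Kot67}. Here $\phi(z)=\phi_1(z_1+z_2)$, and similarly for $\psi$. By Lemmas~\ref{le:stat} and~\ref{le:extra}, with probability at least $1-Cn^{-1/2}$, the function $F=\log(\psi_1/\phi_1)$ satisfies
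\[
F(z_1+z_2)-F(z_1)-F(z_2)=O(n^{-c})
\]
on a fixed complex neighbourhood of $0$. Differentiate in $z_2$ at $0$, using Cauchy's estimates. Since $\nabla F(0)=0$ by centring, we get $\nabla F=O(n^{-c})$. Hence $\psi-\phi=O(n^{-c})$ near $0$.\qed

\subsection{Proof of Theorem~\ref{th:lower}}\label{pf:lower}

Let $m=\lceil2\ell_n/\kappa\rceil$ and $T=m^{1-\kappa}$. For a small constant $c_0$, we consider two cases:
\[
\text{(a)}\ \ I=[-T,T],\ \ r=\frac{c_0\log m}{m^{\kappa}};\qquad\qquad
\text{(b)}\ \ I=[-T,1],\ \ r=\frac{c_0\log m}{m^{(1+\kappa)/2}}.
\]

\paragraph*{Step 1: a fast decreasing polynomial.}
We construct a polynomial $q$ of degree at most $Cm$ such that $q(0)=1$ and, on $[-T,T]$,
\begin{equation}\label{eq:fast}
|q|\leq1,\qquad|u|^k|q(u)|\leq2(2k^{1-\kappa})^k\quad(k\geq1).
\end{equation}
Such polynomials are classical \cite{IT90}. For $\kappa=1$, take $q=1$. Otherwise let $\beta=1/(1-\kappa)>1$ and
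\[
q(u)=\prod_{j\geq0,\ 2^j<T}\mathsf N_{m_j,4^j,T^2}(u^2),\qquad m_j=\lceil T2^{j(\beta-1)}\rceil .
\]
The degree is at most $CT^\beta=Cm$. By \eqref{eq:needle}, each factor is bounded by $1$ on $[-T,T]$, and the $j$-th is at most $2\exp(-2^{j\beta})$ for $2^j\leq|u|\leq T$. Hence $|q(u)|\leq2\exp(-|u/2|^\beta)$, which gives \eqref{eq:fast}.

\paragraph*{Step 2: moment matching.}
We use the following Remez inequality \cite[Theorem 5.1.2]{BE95}. If a trigonometric polynomial of degree $k$ is bounded by $1$ outside a subset of $[-\pi,\pi)$ of measure $s\leq\pi/2$, then it is bounded by $e^{4ks}$ everywhere.

Parametrise $I$ affinely by $\cos\vartheta$. The set of $\vartheta$ corresponding to $(-r,r)$ has measure at most $Cr/\sqrt{T\max I}=Cc_0(\log m)/m$, in both cases. If $c_0$ is small, every polynomial $p$ of degree at most $m+\deg q$ therefore satisfies
\[
|p(0)|\leq m^{Cc_0}\sup_{I\setminus(-r,r)}|p|\leq r^{-1/2}\sup_{I\setminus(-r,r)}|p| .
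\]
By the Hahn--Banach and Riesz theorems, evaluation at $0$ on these polynomials is represented by a signed measure $\sigma_0$ on $I\setminus(-r,r)$, of total mass $|\sigma_0|(I)\leq r^{-1/2}$. Let $\sigma=q\sigma_0$, with Jordan decomposition $\sigma_+-\sigma_-$. Then $\int p\,d\sigma=p(0)$ whenever $\deg p\leq m$.

The interval $J=I\cap[-2K,2K]$ does not depend on $n$ for large $n$. Let $\lambda$ be the centred law on $J$ whose density is constant on each side of $0$, and let $\lambda_r$ be $\lambda$ conditioned on $\{|u|\geq r\}$. Define
\[
\mu_0=r\sigma_++(1-r\sigma_+(I))\lambda_r,\qquad\mu_1=r(\delta_0+\sigma_-)+(1-r\sigma_+(I))\lambda_r .
\]
Since $\sigma_+(I)=1+\sigma_-(I)\leq r^{-1/2}$, these are probability measures. They have the same moments up to order $m$. By \eqref{eq:fast}, their $k$-th absolute moments are at most $(Ck^{1-\kappa})^k$, and their common mean $\bar u$ tends to $0$.

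Both measures dominate a constant multiple of Lebesgue measure on $J\setminus(-r,r)$. Inside $(-r,r)$, the measure $\mu_0$ has no mass, and $\mu_1$ has only an atom of mass $r$ at $0$. For $s\leq1$ we have $\mu_1([-s,s])\geq r+c(s-r)_+\geq cs$. Hence $\mu_i([u-s,u+s])\geq cs$ for all $s\leq1$ and all $u\in\cM_{\mu_i}$ with $|u|\leq2K$.

\paragraph*{Step 3: the signals.}
For a unit vector $v$, let $G_i^v$ be the law of $(U-\bar u)v$, where $U\sim\mu_i$.
\begin{itemize}
\item For (ii), use case (a) and $G_i=G_i^v$ with $v=\theta/\sqrt2$.
\item For (i) with $D=2$, use case (b) and the same $v$. The endpoint $p=(1-\bar u)v$ serves as both poles, since $\|x^{(i)}-p^{(i)}\|=\theta_j^\top(p^{(j)}-x^{(j)})$ on the support.
\item For (i) with $D\geq3$, use case (a), a unit vector $v$ orthogonal to $(\theta_1,0)$ and $(0,\theta_2)$, and $G_i=\frac12G_i^v+\frac14(\delta_\theta+\delta_{-\theta})$. The point $\theta$ serves as both poles.
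\end{itemize}
When the classes are rich, $G_0$ and $G_1$ belong to the required class, and to $\cG_c$ if $\kappa=1$. The point $-\bar uv$ lies in $\cM_{G_1}$, at distance $r$ from $\cM_{G_0}$.

\paragraph*{Step 4: the noise.}
Let $\Q_0$ have independent coordinates with density proportional to $(\sin(b_0y)/y)^4$. For large $b_0$, it belongs to $\cQ$ and has small variance. Its density $f$ has a compactly supported Fourier transform, so Bernstein's inequality in $L^1$ gives $\|\partial_v^mf\|_1\leq(4b_0\sqrt D)^m$. Expand $f(\cdot-uv)$ in $u$ to order $m$. The polynomial parts cancel because the moments agree, and so
\[
\|f*G_0-f*G_1\|_1\leq\frac{2(Cm^{1-\kappa})^m(4b_0\sqrt D)^m}{m!}\leq\Big(\frac C{m^\kappa}\Big)^m\leq\frac1n .
\]
Lemma~\ref{le:lecam} gives the lower bound $r/8$, which has the announced order.\qed

\subsection{Proof of Theorem~\ref{th:general}: upper bounds}\label{pf:genup}

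Use the estimator of Section~\ref{sec:proc} with a single model. By Lemma~\ref{le:stat}, it suffices to bound $d_\cK(\cM_G,\cM_{G'})$ for $G,G'$ in the class such that $\Delta=\Delta_{G,G'}$ satisfies $\|\Delta\|_{2,\nu}\leq n^{-1/5}$.

Let $R=\epsilon R_n$, for a small constant $\epsilon$. Since $R_n\leq(\log n)^{1/\gamma}$, any function of controlled growth is $n^{o(1)}$ on balls of radius $O(R)$. Put $\Theta=R^\rho$ for the first bound and $\Theta=\log R$ for the second.

\paragraph*{Step 1: the ratio $\psi_1/\phi_1$ is close to a zero-free function.}
For $z\in\C^{d_1}$, define elements of $L^2(\mathbb B_2)$ by $f_z=\phi(z,\cdot)\psi_2$ and $g_z=\psi(z,\cdot)\phi_2$. Then $\psi_1(z)f_z-\phi_1(z)g_z=\Delta(z,\cdot)$. For $t,t'\in\mathbb B_2$, let
\[
W(z;t,t')=f_z(t)g_z(t')-f_z(t')g_z(t).
\]
We have $\phi_1(z)W=f_z(t')\Delta(z,t)-f_z(t)\Delta(z,t')$. By Lemma~\ref{le:extra}, $W=O(n^{-c})$ for real $z$ near $0$. Apply the same lemma to $W(\cdot;t,t')$. We get a constant $c_1$, independent of $\epsilon$, such that $|W|$ and $|\Delta(z,t)|$ are at most $n^{-c_1}$ for $\|z\|\leq R_n/2$.

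Put $E=n^{c_1/10}$, and work on the polydisc $\{\max_j|z_j|\leq2R\}$. We have $|\phi_2|,|\psi_2|\geq1/2$ on $\mathbb B_2$, and $\Lambda(2\sqrt DR)\leq2\sqrt D\epsilon\log n$. So, if $\epsilon$ is small, all of
\[
\|f_z\|^{\pm1},\quad\|g_z\|^{\pm1},\quad\|\partial_jf_z\|,\quad|\phi_1|,\quad|\psi_1|,\quad R
\]
are at most $E$. Let $u_0(z)=\langle g_z,f_z\rangle/\|f_z\|^2$. Direct computation gives
\[
g_z-u_0f_z=\frac1{\|f_z\|^2}\int W(z;t,\cdot)\overline{f_z(t)}\,dt,\qquad
\bar\partial_ju_0=\frac{\langle g_z-u_0f_z,\partial_jf_z\rangle}{\|f_z\|^2}.
\]
Hence $\|g_z-u_0f_z\|\leq E^{-9}$, $|\bar\partial_ju_0|\leq E^{-6}$ and $|u_0|\geq E^{-2}/2$. The identity $(\psi_1-u_0\phi_1)f_z=\Delta(z,\cdot)+\phi_1(g_z-u_0f_z)$ also gives $|\psi_1-u_0\phi_1|\leq2E^{-7}$.

Let $\mathcal C_j$ be the Cauchy integral in the variable $z_j$ over the circle of radius $2R$. The function $u=\mathcal C_1\cdots\mathcal C_{d_1}u_0$ is holomorphic, and
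\[
u_0-u=\sum_j\mathcal C_1\cdots\mathcal C_{j-1}(u_0-\mathcal C_ju_0).
\]
The Cauchy--Pompeiu formula bounds $u_0-\mathcal C_ju_0$ by $CRE^{-6}$. For $|z_i|\leq R$, each $\mathcal C_i$ at most doubles a supremum. So $|u-u_0|\leq CE^{-5}$ for $\|z\|\leq R$. On this ball $|u|\geq E^{-2}/4$, so that $u=e^{w_1}$ with $w_1$ holomorphic, and
\begin{equation}\label{eq:zerofree}
|\psi_1-e^{w_1}\phi_1|+|\phi_1-e^{-w_1}\psi_1|\leq n^{-c}\qquad\text{for }\|z\|\leq R .
\end{equation}
Both laws are centred, so for a suitable branch $w_1(0)$ and $\nabla w_1(0)$ are $O(n^{-c})$. Removing the affine part of $w_1$ preserves \eqref{eq:zerofree}, with a smaller $c$. We thus assume that $w_1(0)=0$ and $\nabla w_1(0)=0$.

\paragraph*{Step 2: the size of $w_1$.}
Fix a real unit vector $e$. For $\zeta=x+iy$, write $\varphi(\zeta)=\phi_1(\zeta e)$ and $\omega(\zeta)=w_1(\zeta e)=\sum_{k\geq2}\omega_k\zeta^k$. We claim that, possibly after changing the sign of $\omega$, there is a real $\alpha$ such that the mean of $(\re\omega-\alpha y)_+$ over the disc $\{|\zeta|\leq R\}$ is at most $C\Theta$. By \eqref{eq:zerofree},
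\begin{equation}\label{eq:rew}
\re\omega(\zeta)\leq\log(1+|\psi_1(\zeta e)|)-\log|\varphi(\zeta)| .
\end{equation}

Suppose first that $\Theta=R^\rho$. The function $\log|\varphi|$ is subharmonic and vanishes at $0$. So the mean of its negative part is at most that of its positive part, which is at most $CR^\rho$. The claim follows with $\alpha=0$.

Suppose now that $G,G'\in\cG_c$. Let $H(y)=\max_{v\in\cM_G}(-y\,e^\top v^{(1)})$, and define $H'$ in the same way from $G'$. These functions are nonnegative, by centring. The function $\Gamma=H(y)-\log|\varphi|$ is nonnegative, and superharmonic in the upper and lower half-planes. Standardness at the maximising points gives $\varphi(\pm2iR)\geq aR^{-d}e^{H(\pm2R)-2}$, so that $\Gamma(\pm2iR)\leq C\log R$. For $0<y<R$, Poisson's inequality in the half-plane above height $y$ gives
\[
\frac1{5\pi R}\int_{-R}^R\Gamma(x+iy)\,dx\leq\Gamma(2iR).
\]
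The lower half-plane is treated in the same way. The mean of $\Gamma$ over the disc is therefore at most $C\log R$.

Exchanging $G$ and $G'$ changes the sign of $\omega$. So we may assume that the projection of $\cM_{G'}$ on $(e,0)$ has diameter no larger than that of $\cM_G$. Then $H'(y)\leq H(y)+\alpha y$ for some real $\alpha$. Since $1+|\psi_1(\zeta e)|\leq2e^{H'(y)}$, inequality \eqref{eq:rew} gives $\re\omega-\alpha y\leq\log2+\Gamma$. This proves the claim.

The harmonic function $\re\omega-\alpha y$ has mean zero, so the mean of its absolute value is at most $C\Theta$. Integrating it against $\bar\zeta^k$ gives $|\omega_k|\leq C\Theta(2/R)^k$ for $k\geq2$. Thus the homogeneous part $w_{1,k}$ of degree $k$ of $w_1$ is at most $C\Theta(2\|x\|/R)^k$ at real points $x$.

A polynomial of degree $k$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^k$ at $i$. Applying this to $s\mapsto w_{1,k}(x+sy)$ gives $|w_{1,k}(z)|\leq C\Theta(7\|z\|/R)^k$ for complex $z=x+iy$. Summing over $k\geq2$,
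\begin{equation}\label{eq:w}
|w_1(z)|\leq C\Theta\|z\|^2/R^2\qquad\text{for }\|z\|\leq R/14 .
\end{equation}

\paragraph*{Step 3: conclusion.}
Construct $w_2$ in the same way for the second block. Let $w(z)=w_1(z_1)+w_2(z_2)$ and $F=e^w\phi-\psi$. For $\|z\|\leq R/14$, inequality \eqref{eq:w} gives $|e^{\pm w}|\leq n^{o(1)}$, and \eqref{eq:zerofree} gives $\phi_1\phi_2F=\Delta+O(n^{-c})=O(n^{-c})$.

Let $\|t\|\leq R/28$. In a complex line through $0$ and $t$, bound $\log|F(t)|$ by the Poisson integral of $\log|F|$ over the circle of radius $R/14$. The Poisson kernel is at most $3$, and the negative part of $\log|\phi_1\phi_2|$ has mean at most $CR^\rho$ on this circle. Hence $\log|F(t)|\leq-c\log n+CR^\rho$.

It follows that $|\psi-e^w\phi|$ and $|\phi-e^{-w}\psi|$ are at most $n^{-c}$ for $\|t\|\leq R/28$. Apply Lemma~\ref{le:balls} in both directions, with $R/(28\sqrt D)$ in place of $R$ and $h=C\sqrt{\Theta\log R}/R$. Note that $h\to0$ because $\rho<2$. We obtain
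\[
d_\cK(\cM_G,\cM_{G'})\leq C\sqrt{\Theta\log R}\,/R,
\]
which gives both upper bounds.\qed

\subsection{Proof of Theorem~\ref{th:general}: lower bounds}\label{pf:genlow}

Let $R=2R_n$, so that $\Lambda(R)\geq2\log n$. Let $R\xi$ be the sum of $k$ uniform signs and one uniform variable on $[-1,1]$, all independent. We choose the parameters as follows, with $c_0$ a small constant:
\begin{align*}
\text{first bound:}&\quad k=\lfloor R^\rho\rfloor,&&r=c_0\sqrt{k\log R}/R,&&B=2K;\\
\text{second bound:}&\quad k=\lfloor\log_2R\rfloor-1,&&r=(k+1)/R,&&B=1 .
\end{align*}
In both cases $r$ has the announced order, $k\leq R^\rho$, and $\sigma^2=\E\xi^2$ satisfies $R^{-2}\leq\sigma^2\to0$. Also $\mathbb P(|\xi|\leq r)\geq1/2$.

The density of $\xi$ equals $R2^{-k-1}\binom kj$ within distance $1/R$ of $(2j-k)/R$. It is at least $1$ on $[-r,r]$. In the second case this holds because $2^{k+1}\leq R$. In the first case, Stirling's formula gives $2^{-k}\binom kj\geq ck^{-1/2}e^{-(2j-k)^2/k}$, so the density is at least $cR^{1-\rho/2-4c_0^2}$.

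Finally, $\E e^{u\xi}\leq\exp\{(k+1)\min(u^2/R^2,|u|/R)\}\leq e^{2|u|^\rho}$. Taking $u=\pm j^\kappa$ shows that $\E|\xi|^j\leq(Cj^{1-\kappa})^j$.

\paragraph*{The two models.}
Let
\[
\lambda=\tfrac12\,\mathrm{Unif}\{r\leq|u|\leq B\}+\tfrac18(\delta_{-B}+\delta_{-r}+\delta_r+\delta_B).
\]
Let $J$ be uniform on $\{-1,0,1\}$. Given $J$, draw $U$ from $\lambda$ if $J=\pm1$, and from $(\lambda+\delta_0)/2$ if $J=0$. Let $G_0$ be the law of $(U\theta_1,J\theta_2)$. To define $G_1$, add an independent copy of $\xi$ to $U$; then, if $J=1$, replace the result by $0$ with probability $\delta=1/n$.

Let $\Q_0$ be the law of $(\xi\theta_1,0)$, and let $\Q_1=\delta_0$. Both belong to $\cQ$ for large $n$, and $G_0*\Q_0$ is within $\delta/3$ of $G_1*\Q_1$ in total variation.

The convolution of $\lambda$ with the law of $\xi$ has density at least $1/(8B)$ on $[-B-r,B+r]$. To see this, use the atoms at points within $r$ of $\pm r$ or $\pm B$, and the uniform part elsewhere. It follows that, for rich classes, $G_0$ and $G_1$ belong to $\cG(\kappa)$ in the first case and to $\cG_c$ in the second. The point $(0,\theta_2)$ lies in $\cM_{G_1}$, at distance $r$ from $\cM_{G_0}$. By Lemma~\ref{le:lecam}, it only remains to check that $G_0,G_1\in\cD(\Lambda)$.

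\paragraph*{The modulus of dependence.}
Write $\zeta_j=\theta_j^\top z_j$ and $\hat\lambda=\Phi_\lambda(\zeta_1)$, and let $\chi=\cos^k(\zeta_1/R)\,\frac{\sin(\zeta_1/R)}{\zeta_1/R}$ be the characteristic function of $\xi$. Then
\[
3\Phi_{G_1}(z)=e^{-i\zeta_2}\chi\hat\lambda+\tfrac12(\chi\hat\lambda+\chi)+e^{i\zeta_2}\big((1-\delta)\chi\hat\lambda+\delta\big).
\]
The same formula with $\chi=1$ and $\delta=0$ gives $3\Phi_{G_0}$.

Fix $z_1$. The functions $e^{-i\zeta_2},1,e^{i\zeta_2}$ are linearly independent on $\mathbb B_2$. Both $\chi$ and $\delta$ are bounded linear combinations of their three coefficients. Hence
\[
\|\Phi_{G_1}(z_1,\cdot)\|_{L^2(\mathbb B_2)}\geq c\max(|\chi|,\delta).
\]
For complex $|\zeta|\leq1$, both $|\cos\zeta|$ and $|\sin\zeta/\zeta|$ are at least $e^{-|\zeta|^2}$. So $|\chi|\geq e^{-2\|z_1\|^\rho}$ if $\|z_1\|\leq R$. If $\|z_1\|>R$, then $\delta\geq e^{-\Lambda(\|z_1\|)/2}$.

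Now fix $z_2$, and put $\beta=\delta e^{i\zeta_2}$. For some $\alpha\in\C$, we have on $\mathbb B_1$
\[
\frac{3\Phi_{G_1}}\chi=\alpha\hat\lambda+\big(\tfrac12+\beta\big)+\beta\sigma^2\,\frac{1/\chi-1}{\sigma^2}.
\]
As $n\to\infty$, uniformly on $\mathbb B_1$, we have $\chi\to1$ and $(1/\chi-1)/\sigma^2\to\zeta_1^2/2$, because $\E\xi^4\leq3\sigma^4$. Also $\hat\lambda$ converges to a nonconstant entire characteristic function, which cannot be a polynomial. This limit and the functions $1$ and $\zeta_1^2$ are therefore linearly independent. Hence
\[
\|\Phi_{G_1}(\cdot,z_2)\|_{L^2(\mathbb B_1)}\geq c\big(|\tfrac12+\beta|+|\beta|\sigma^2\big).
\]
If $|\beta|\leq1/4$, this is at least $c/4$. Otherwise $e^{\|z_2\|}\geq n/4\geq\sigma^{-2}$, and it is at least $ce^{-\|z_2\|}/4$.

For $G_0$, the same arguments bound both norms below by a constant. Since $\Lambda(s)\geq\Lambda(1)s^\rho$ for $s\geq1$, both laws belong to $\cD(\Lambda)$ once $\Lambda(1)$ is large enough.\qed

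\end{document}
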